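# A short proof of the existence of Hunter-type implosion profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandine proved that for $1<\gamma<6/5$ the gravitational Euler–Poisson system has infinitely many analytic self-similar implosion profiles, indexed by their number of intersections with the singular static solution. We give a short, self-contained proof of the full theorem, which also covers $\gamma=1$. In a plane placed just inside the sonic point, the solutions regular at the centre trace out a spiral. The solutions analytic at the sonic point trace out an arc through the spiral's limit point. The two curves meet on every half-turn.

## 1. Introduction

Fix $1\le\gamma<6/5$ and put
$$g=\gamma-1,\qquad a=2-\gamma=1-g,\qquad b=4-3\gamma=1-3g .$$
Consider a self-gravitating gas whose pressure is the $\gamma$-th power of its density. A radial self-similar flow has density $(-t)^{-2}\rho(y)$ and velocity $(-t)^{-g}u(y)$, where $y=r/(-t)^a$ and
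$$
\begin{aligned}
&2\rho+ay\rho'+y^{-2}(y^2\rho u)'=0,\\
&gu+(u+ay)u'+\gamma\rho^{\gamma-2}\rho'+\frac{4\pi}{y^2}\int_0^y\xi^2\rho(\xi)\,d\xi=0 .
\end{aligned}\tag{1}
$$
A *sonic point* is a point where $(u+ay)^2=\gamma\rho^{g}$. The *far-field solution* and its sonic point are
$$\rho_f=\Big(\frac{\gamma b}{2\pi a^2}\Big)^{1/a}y^{-2/a},\qquad u_f=0,\qquad y_f=\frac{\sqrt\gamma}{a}\Big(\frac b{2\pi}\Big)^{g/2}.$$

At a sonic point $y_*$ of an analytic solution, differentiating the equations once gives a quadratic equation for $R=y_*\rho'(y_*)/\rho(y_*)$. It is equation (9) below. Following [7], the Taylor expansion at $y_*$ is of *Larson–Penston–Hunter (LPH) type* if $R$ is the smaller root, the remaining coefficients being determined recursively by the equations. For $\gamma=1$ and $y_*<2$ this is Hunter's expansion.

**Theorem.** *There are $i_0$ and $C$ such that, for every integer $i\ge i_0$, system (1) has a real analytic solution $(\rho_i,u_i)$ on $[0,\infty)$ with the following properties.*

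1. *$\rho_i>0$, $\rho_i'(0)=0$, $u_i(0)=0$ and $u_i'(0)=-2/3$.*
2. *The graphs of $\rho_i$ and $\rho_f$ intersect exactly $i+1$ times.*
3. *There is exactly one sonic point $y_*$. It lies in $(0,2y_f)$, and the Taylor expansion there is of LPH type.*
4. *$\rho_i\le C_i\langle y\rangle^{-2/(2-\gamma)}$ for some $C_i$, and $|u_i|\le C\langle y\rangle^{-(\gamma-1)/(2-\gamma)}$. Here $\langle y\rangle=\sqrt{1+y^2}$.*

### Previous results

For $\gamma=1$, Larson [9] and Penston [10] found one smooth profile numerically, and Hunter [8] found a further discrete family. Guo, Hadžić and Jang [6] proved that the Larson–Penston profile exists. With Schrecker [7], they constructed its analogue for $1<\gamma<4/3$.

The theorem above is due to Sandine: see [11] for $\gamma=1$ and [12, Theorem 1.1] for $1<\gamma<6/5$. To my knowledge these are the only existing proofs. Both adapt the matched asymptotic construction of Collot, Raphaël and Szeftel [4].

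### What is new

The contribution of this paper is a simpler proof. We match near the sonic point instead of near the centre, and we use only qualitative information about the two families being matched.

| Task | In [12] | Here |
|---|---|---|
| Centre and sonic point | Normal form, $C^1$ uniqueness theory, majorants | One classical lemma, used twice |
| Exterior region | Hypergeometric fundamental matrices, weighted contraction | The ODE is regular at $y=\infty$ in suitable variables |
| Interior region | Lane–Emden asymptotics, a second weighted contraction | One Lyapunov function |
| Matching and counting | Expansions with Lipschitz remainders, comparison of zeros | One sign identity and the intermediate value theorem |

The proof also shows that all $i+1$ intersections are transversal and lie in $(0,y_*)$. It uses no lemma from [7, 11, 12]. The only outside tools are the analytic implicit function theorem and textbook ODE theory.

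Several ingredients have earlier sources. The spiral appears in Hunter's numerics [8]. Two-sided shooting with a winding angle was used for semilinear wave equations by Bizoń, Maison and Wasserman [1] and by Dai and Duyckaerts [5], an analogy pointed out in [12]. Treating sonic points as equilibria is standard in astrophysics [13]. The Lyapunov function is the classical energy of the Lane–Emden equation in Emden's variables; see [3] for that equation.

## 2. The equations

Let $v=u+ay$. The first equation of (1) says $(y^2\rho v)'=by^2\rho$. For solutions regular at $y=0$, system (1) is therefore equivalent to
$$(y^2\rho v)'=by^2\rho,\qquad gu+vu'+\gamma\rho^{g}\frac{\rho'}{\rho}+\frac{4\pi}{b}\rho v=0. \tag{2}$$
Set
$$x=(y/y_f)^{2/a},\qquad p=\frac{\rho}{\rho_f},\qquad \omega=\frac{v}{ay},\qquad M=p\,\omega .$$
Up to normalisation, $p$ and $\omega$ are the variables of [12]. A dot denotes $ay\,\frac{d}{dy}=2x\,\frac d{dx}$. We have
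$$\rho_f=\frac{b}{2\pi x},\qquad \gamma\rho_f^{\,g}=\frac{a^2y^2}{x},\qquad u=ay(\omega-1),\qquad u'=\dot\omega+a(\omega-1).$$
Write $F=\dot p/p$ and multiply the second equation of (2) by $x/(ay)$. Then (2) becomes
$$
\begin{aligned}
&\dot\omega=-\omega F-b(\omega-1),\\
&p^g(F-2)+x\omega\dot\omega+x(\omega-1)(a\omega+g)+2M=0 .
\end{aligned}\tag{3}
$$
Eliminating $\dot\omega$ from the second line and using $a-b=2g$, we obtain
$$\boxed{\;D\,\dot p=p\,N,\qquad \dot M=b(p-M),\qquad \dot x=2x,\;}\tag{4}$$
where $\omega=M/p$ and
$$D=p^g-x\omega^2,\qquad N=2(p^g-M)-gx(\omega-1)(2\omega+1).$$

Since $\gamma\rho^g-v^2=a^2y^2D/x$, the sonic points are the zeros of $D$. The far-field solution is the *axis* $p=M=1$, on which $D=1-x$. The intersections to be counted are the zeros of $p-1$. At such a zero, (4) gives the sign identity
$$D\,\dot p=-(M-1)\big(2+gx(2M+1)\big)\qquad\text{when }p=1. \tag{5}$$
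The last factor is positive whenever $M>0$ and $x\ge0$.

## 3. Analytic invariant curves

The following classical lemma handles both singular points. The proof uses the scaling argument of the parameterization method [2].

**Lemma 1.** *Let $V$ be a real analytic vector field on an open subset of $\mathbb R^3$. Let $Z_s,e_s\in\mathbb R^3$ and $\mu_s\in\mathbb R$ be analytic in $s$ near $0$, with*
$$V(Z_s)=0,\qquad V'(Z_s)e_s=\mu_se_s,\qquad\mu_0\ne0 .$$
*Suppose that none of $2\mu_0,3\mu_0,\dots$ is an eigenvalue of $V'(Z_0)$. Then there is a map $K(t,s)$, analytic near $(0,0)$, such that*
$$\mu_s\,t\,\partial_tK=V(K),\qquad K(t,s)=Z_s+te_s+O(t^2). \tag{6}$$
*For $s=0$, the analytic solution of (6) is unique.*

*Proof.* For $j=0,1$, let $\mathcal A_j$ be the Banach space of series $h=\sum_{m\ge2}h_mt^m$, $h_m\in\mathbb R^3$, with norm $\sum m^j|h_m|$. Define
$$\Phi(h,\eta,s)=\mu_s\,t\,\partial_t(\eta te_s+h)-V(Z_s+\eta te_s+h).$$
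The terms of degree $0$ and $1$ in $t$ vanish by hypothesis. Absolutely summable power series form a Banach algebra, so $\Phi$ is an analytic map from a neighbourhood of $0$ in $\mathcal A_1\times\mathbb R^2$ to $\mathcal A_0$. Also $\Phi(0,0,0)=0$.

The derivative $\partial_h\Phi(0,0,0)$ multiplies $h_m$ by $m\mu_0I-V'(Z_0)$. These matrices are invertible, with inverses of size $O(1/m)$, so the derivative is an isomorphism $\mathcal A_1\to\mathcal A_0$. The implicit function theorem gives a zero $h_{\eta,s}$ of $\Phi$, analytic in $(\eta,s)$. Fix a small $\eta>0$ and put
$$K(t,s)=Z_s+te_s+h_{\eta,s}(t/\eta).$$
For uniqueness, note that at $s=0$ equation (6) expresses $(m\mu_0I-V'(Z_0))K_m$ through the lower Taylor coefficients of $K$. ∎

## 4. The outer solutions form an arc

**Proposition 2.** *There are $x_0\in(0,1)$, an open interval $J\ni1$ and a continuous function $\varphi:J\to\mathbb R$ with $\varphi(1)=1$ such that the following holds. For each $p_0\in J$, system (4) has an analytic solution on $[x_0,\infty)$ with $p,M>0$ and $(p,M)(x_0)=(p_0,\varphi(p_0))$. Moreover:*

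* (a) *$D$ has exactly one zero $x_*>x_0$. The expansion there is of LPH type, and $x_*\to1$ as $p_0\to1$.*
* (b) *$p$ and $\sqrt x\,(\omega-1)$ are bounded, uniformly in $p_0$.*
* (c) *If $p_0\neq1$, then $p-1$ has no zero on $[x_0,\infty)$.*

*Proof.* **Step 1: crossing the sonic point.** At $(p,M,x)=(1,1,1)$ we have $N=D=0$ and
$$dN=5g\,dp-(2+3g)\,dM,\qquad dD=(2+g)\,dp-2\,dM-dx. \tag{7}$$
Near this point, $\{N=D=0\}$ is therefore an analytic curve $Z_s=(1+s,M_s,x_s)$. For small $s$,
$$s\,(M_s-1)\ge0. \tag{8}$$
Indeed, if $g>0$ then $dM_s/ds=5g/(2+3g)>0$ at $s=0$. If $g=0$ then $N=2(1-M)$, so $M_s\equiv1$.

Multiplying the vector field of (4) by $D$ gives
$$V=\big(pN,\ b(p-M)D,\ 2xD\big),$$
which vanishes at every $Z_s$. By (7),
$$V'(Z_0)=\begin{pmatrix}5g&-(2+3g)&0\\0&0&0\\4+2g&-4&-2\end{pmatrix}.$$
The eigenvalues are $5g$, $0$ and $-2$. The eigenvalue $\mu_0=-2$ is simple, so it and its eigenvector $e_0=(0,0,1)$ continue analytically in $s$. Since $g\ge0$, Lemma 1 applies and gives a map $K=(K_1,K_2,K_3)$. By uniqueness, $K(t,0)=(1,1,(1-t)^{-1})$.

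As $\partial_tK_3(0,0)=1$, we can use $x=K_3$ as a variable in place of $t$. The curves $K(\cdot,s)$ become graphs $(p(x,s),M(x,s))$, analytic near $(x,s)=(1,0)$. The third component of (6) reads
$$2xD=\mu_s\,t\,\partial_tK_3,$$
so $D$ has the sign of $-t$, which is the sign of $x_s-x$. Dividing the other two components by the third shows that the graphs solve (4) for $x\ne x_s$. By continuity they also solve it at $x_s$.

From $p(x,0)=1$ and $p(x_s,s)=1+s$ we get $\partial_sp(1,0)=1$. Fix $x_0<1<x_1$ close to $1$, and then $s_0>0$ small. We can arrange that $x_s\in(x_0,x_1)$ for $|s|\le s_0$, and that the statements above and $\partial_sp>0$ hold on $[x_0,x_1]\times[-s_0,s_0]$.

It follows that $p-1$ has the sign of $s$ on $[x_0,x_1]$. It also follows that the arc
$$\{(p(x_0,s),M(x_0,s)):|s|<s_0\}$$
is the graph of a continuous function $\varphi$ over an open interval $J\ni1$, with $\varphi(1)=1$. In Steps 2 and 3 we decrease $s_0$, and hence $J$, as needed.

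**Step 2: the branch.** Differentiating $DF=N$ at the sonic point gives
$$F\dot D=\dot N. \tag{9}$$
By (4), $\dot D$ and $\dot N$ are affine functions of $F=aR+2$, with coefficients depending continuously on $Z_s$. Thus (9) is the quadratic equation for $R$. At $s=0$, by (7), it reads
$$F\big((2+g)F-2\big)=5gF .$$
Its roots are $0$ and $(2+5g)/(2+g)>0$. Our solution has $F=0$ when $s=0$. By continuity it takes the smaller root for all small $s$.

The higher coefficients are determined recursively. Differentiate $D\dot p-pN=0$ a total of $m\ge2$ times at the sonic point. The highest surviving derivative of $p$ is the $m$-th, and its coefficient is $m\dot D+\dot p\,\partial_pD-p\,\partial_pN$. This equals $-2m-5g+O(m|s|)$, so it is nonzero for all $m$ when $s$ is small. The expansion is thus of LPH type.

**Step 3: infinity is a regular point.** Put
$$z=x^{-1/2},\qquad \omega=1+zW,\qquad \Delta=\omega^2-z^2p^g=-z^2D .$$
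The dot is now $-z\,d/dz$. The first equations of (4) and (3) become
$$\frac{dp}{dz}=pH,\qquad z\frac{dW}{dz}=-(3gW+\omega H),\qquad H=\frac{2z(p^g-p\omega)-gW(2\omega+1)}{\Delta}.$$
The apparent singularity at $z=0$ cancels, because $\omega-1=zW$ and
$$\Delta\,(3gW+\omega H)=gW\omega(\omega-1)-3gz^2Wp^g+2z\omega(p^g-p\omega).$$
Hence
$$\frac{dp}{dz}=pH,\qquad \frac{dW}{dz}=-\frac{gW^2\omega-3gzWp^g+2\omega(p^g-p\omega)}{\Delta}. \tag{10}$$

System (10) is analytic wherever $p>0$ and $\Delta>0$. It has the constant solution $(p,W)=(1,0)$ on the compact interval $0\le z\le x_1^{-1/2}$, along which $\Delta=1-z^2>0$.

By continuous dependence on the data at $z=x_1^{-1/2}$, the solutions of Step 1 extend over this whole interval for small $s$. They stay uniformly close to $(1,0)$, with $p,\omega,\Delta>0$. In particular $D<0$ on $[x_1,\infty)$. This proves (a) and (b).

**Step 4: no intersections.** Let $s\neq0$, and suppose that $p-1$ has a first zero $\bar x$ in $[x_0,\infty)$. By Step 1, $\bar x>x_1$ and $s(p-1)>0$ on $[x_0,\bar x)$. By (4),
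$$\big(x^{b/2}(M-1)\big)^{\displaystyle\cdot}=b\,x^{b/2}(p-1).$$
Integrating from $x_s$ and using (8) gives $s(M(\bar x)-1)>0$. Since $D(\bar x)<0$, identity (5) yields $s\dot p(\bar x)>0$. This is impossible at the first zero of the positive function $s(p-1)$, which proves (c). ∎

## 5. The inner solutions form a spiral

**Proposition 3.** *Fix $x_0\in(0,1)$. For all $\lambda$ in some interval $(0,\lambda_0]$, system (4) has an analytic solution $(p_\lambda,M_\lambda)$ on $(0,x_0]$ with $p,M,D>0$ and the following properties.*

* (a) *The profile $(\rho,u)$ extends analytically to $y=0$, with $\rho(0)=b/(2\pi\lambda)$, $\rho'(0)=u(0)=0$ and $u'(0)=-2/3$. The function $\omega$ is bounded uniformly in $\lambda$.*
* (b) *There are continuous functions $\ell(\lambda)>0$ and $\Theta(\lambda)$ such that*
$$1-p_\lambda(x_0)=\ell\sin\Theta,\qquad M_\lambda(x_0)-1=\ell\cos\Theta .$$
*As $\lambda\to0$, we have $\ell\to0$ and $\Theta\to+\infty$.*
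* (c) *$p_\lambda-1$ has exactly $\lfloor\Theta(\lambda)/\pi\rfloor$ zeros in $(0,x_0]$, all simple.*

*Proof.* Regard (4) as an autonomous system, with time $\tau$, on the open set $\Omega=\{p,M,D>0\}\subset\mathbb R^3$. The axis and the plane $x=0$ are invariant. Let $\ell=|(p-1,M-1)|$ denote the distance to the axis.

**Step 1: the centre.** In the coordinates $U=p^a$, $X=xp^{-g}$ and $\omega$, the system is
$$\dot U=aUF,\qquad \dot X=X(2-gF),\qquad \dot\omega=-\omega F-b(\omega-1),$$
where
$$F=\frac ND=\frac{2(1-U\omega)-gX(\omega-1)(2\omega+1)}{1-X\omega^2}.$$
On $U=X=0$ we have $F=2$. Since $b+2=3a$, the point $(0,0,b/(3a))$ is an equilibrium, with Jacobian
$$\begin{pmatrix}2a&0&0\\0&2a&0\\ *&*&-3a\end{pmatrix}.$$
The eigenvalue $2a$ has eigenvectors $(1,\lambda,*)$ that depend affinely on $\lambda$. Lemma 1, with parameter $\lambda$, gives solutions analytic in $(t,\lambda)$ near $(0,0)$:
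$$U=t+O(t^2),\qquad X=\lambda t+O(t^2),\qquad \omega=\frac b{3a}+O(t),\qquad t=e^{2a\tau}.$$

Choose $\tau_0$ sufficiently negative and $\lambda_0>0$ sufficiently small. For $\tau\le\tau_0$ and $0\le\lambda\le\lambda_0$, these solutions define orbits $\Gamma_\lambda(\tau)$ in $\Omega$ with $p<1$ and with $\omega$ uniformly bounded. We continue them forward by the flow in $\Omega$.

The quantity $xe^{-2\tau}=(X/t)(U/t)^{g/a}$ is constant in $\tau$ and tends to $\lambda$ as $t\to0$. Hence
$$x=\lambda e^{2\tau}\quad\text{on }\Gamma_\lambda .$$
For $\lambda>0$ this gives $t=\lambda^{-a}(y/y_f)^2$. Therefore
$$\rho=\frac b{2\pi\lambda}\,(U/t)^{1/a}\qquad\text{and}\qquad \frac uy=a(\omega-1)$$
are analytic functions of $y^2$ near $0$. Their values at $0$ are $b/(2\pi\lambda)$ and $b/3-a=-2/3$. This proves the first sentence of (a).

**Step 2: the orbit $\Gamma_0$.** This orbit lies in the plane $x=0$, where (4) is the Lane–Emden equation. With $q=p^g-M$, it reads
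$$\dot p=2p^aq,\qquad \dot q=-(6-5\gamma)\,q-b(p-p^g).$$
Define
$$E=q^2+b\,\Pi(p),\qquad \Pi(p)=\int_1^p(\xi-\xi^g)\,\xi^{-a}\,d\xi .$$
Then, because $\gamma<6/5$,
$$\dot E=-2(6-5\gamma)\,q^2\le0\qquad\text{on }x=0. \tag{11}$$

The function $\Pi$ decreases on $(0,1)$ and increases to $+\infty$ on $(1,\infty)$. We claim that $E(\Gamma_0(\tau_0))<b\,\Pi(0+)$. If $g=0$, the right side is infinite. If $g>0$, then $q=p^g(1-U\omega)$ is positive for very negative $\tau$ and tends to $0$ as $\tau\to-\infty$. So $E$ starts from the limit $b\,\Pi(0+)$ and initially decreases strictly, which proves the claim.

Consequently $p$ stays in a compact subinterval of $(0,\infty)$ for $\tau\ge\tau_0$. So does $M$, since $\dot M=b(p-M)$. Thus $\Gamma_0$ exists for all time. The only complete orbit contained in $\{q=0\}$ is the equilibrium $p=M=1$, so $\Gamma_0$ converges to it by LaSalle's invariance principle.

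The linearisation at this equilibrium, in the variables $(p,M)$, is
$$\begin{pmatrix}2g&-2\\ b&-b\end{pmatrix},$$
with trace $-(6-5\gamma)$ and determinant $2ab$. Since $a>4/5$ and $b>2/5$, we have $(6-5\gamma)^2\le1<8ab$. The equilibrium is therefore a stable focus, and $p-1$ has infinitely many zeros along $\Gamma_0$ as $\tau\to\infty$.

**Step 3: following the axis up to $x_0$.** We have $\Pi(1)=\Pi'(1)=0$ and $\Pi''(1)=a>0$, so $E$ is comparable to $\ell^2$ near the axis. Choose $\ell_0>0$ so that this holds on the compact cylinder
$$\mathcal C=\{\ell\le\ell_0,\ 0\le x\le x_0\}$$
and so that $\mathcal C\subset\Omega$. This is possible because $x_0<1$.

The function $\dot p=pN/D$ is smooth on $\mathcal C$ and vanishes on the axis. Its $x$-derivative is therefore $O(\ell)$, so it differs from its value at $x=0$ by $O(x\ell)$. The equation for $M$ does not involve $x$, and $\partial_pE=O(\ell)$. Hence (11) gives, for some constant $c$,
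$$\dot E\le 2c\,xE=c\,\dot x\,E\qquad\text{in }\mathcal C .$$
So $e^{-cx}E$ is nonincreasing. It follows that $\ell$ grows by at most a fixed factor $L\ge1$ along any orbit segment in $\mathcal C$.

Given $0<\delta<\ell_0/L$, choose $T>\tau_0$ such that $\ell<\delta$ at $\Gamma_0(T)$. For all small $\lambda>0$, the orbit $\Gamma_\lambda$ is uniformly close to $\Gamma_0$ on $[\tau_0,T]$. In particular it has $\ell<\delta$ and $0<x<x_0$ at time $T$. It cannot then reach the side $\ell=\ell_0$ of the cylinder. It therefore stays in $\mathcal C$, with $\ell<L\delta$, until it reaches $x=x_0$ at time
$$\tau_\lambda=\tfrac12\log(x_0/\lambda).$$

Apply this with one fixed $\delta$ and decrease $\lambda_0$ accordingly. This gives existence on $(0,x_0]$ with $p,M,D>0$, and the uniform bound on $\omega$. Since $\delta$ is arbitrary, we also get $\ell(\lambda):=\ell(\Gamma_\lambda(\tau_\lambda))\to0$ as $\lambda\to0$.

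**Step 4: the angle.** No $\Gamma_\lambda$ meets the axis, because the axis is invariant. We can therefore write
$$1-p=\ell\sin\theta,\qquad M-1=\ell\cos\theta,$$
where $\theta(\tau,\lambda)$ is jointly continuous and $\theta\in(0,\pi)$ for $\tau\le\tau_0$. Put $\Theta(\lambda)=\theta(\tau_\lambda,\lambda)$.

The zeros of $p-1$ are the times at which $\theta\in\pi\mathbb Z$. At such a time $-\dot p=(M-1)\dot\theta$ with $M\neq1$, so (5) gives
$$\dot\theta=\frac{2+gx(2M+1)}{D}>0 .$$
Thus $\theta$ meets each multiple of $\pi$ at most once, and crosses it upwards. This proves (c).

By Step 2, for every $n$ there is a time $T$ with $\theta(T,0)>n\pi$. For small $\lambda$ we then have $\theta(T,\lambda)>n\pi$ and $\tau_\lambda>T$, so $\Theta(\lambda)>n\pi$. Hence $\Theta\to+\infty$, which completes (b). ∎

## 6. Proof of the theorem

Take $x_0$, $J$ and $\varphi$ from Proposition 2, and apply Proposition 3 with this $x_0$. Decrease $\lambda_0$ so that $p_\lambda(x_0)\in J$ for all $\lambda\in(0,\lambda_0]$. The mismatch
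$$f(\lambda)=M_\lambda(x_0)-\varphi\big(p_\lambda(x_0)\big)$$
is continuous. If $\Theta(\lambda)=n\pi$ for an integer $n$, then $p_\lambda(x_0)=1$, and so $f(\lambda)=(-1)^n\ell(\lambda)$.

Let $n$ be any integer with $n\pi>\Theta(\lambda_0)$. Let $\beta$ be the smallest $\lambda$ with $\Theta(\lambda)=n\pi$. Let $\alpha$ be the largest $\lambda<\beta$ with $\Theta(\lambda)=(n+1)\pi$. Both exist because $\Theta$ is continuous and tends to $+\infty$ at $0$. Then
$$n\pi<\Theta<(n+1)\pi\ \text{ on }(\alpha,\beta),\qquad f(\alpha)f(\beta)<0 .$$
So $f(\lambda_n)=0$ for some $\lambda_n\in(\alpha,\beta)$. Since $\Theta(\lambda_n)>n\pi$, we have $\lambda_n\to0$ as $n\to\infty$.

The inner solution with parameter $\lambda_n$ and the outer solution with $p_0=p_{\lambda_n}(x_0)$ agree at $x_0$. There $D>0$, so (4) is a regular analytic ODE, and the two form a single analytic solution on $(0,\infty)$. By Proposition 3(a) and Section 2, this gives an analytic solution of (1) on $[0,\infty)$. Call it $(\rho_i,u_i)$, where $i=n-1$. We check the four properties.

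1. Positivity follows from $p>0$ and $\rho_i(0)>0$. The boundary conditions are in Proposition 3(a).

2. By Proposition 3(c), $p-1$ has exactly $n=i+1$ zeros in $(0,x_0]$. Since $\sin\Theta(\lambda_n)\ne0$, we have $p_0\ne1$. By Proposition 2(c) there are no other zeros.

3. We have $D>0$ on $(0,x_0]$. By Proposition 2(a) there is exactly one sonic point, and it is of LPH type. As $n\to\infty$ we have $p_0\to1$, so $y_*=y_fx_*^{a/2}\to y_f$. Hence $y_*\in(0,2y_f)$ for all large $i$.

4. For $x\ge x_0$, Proposition 2(b) gives, uniformly in $i$,
$$\rho_i=p\rho_f\lesssim y^{-2/a},\qquad |u_i|=ay\,|\omega-1|\lesssim yx^{-1/2}\lesssim y^{-g/a}.$$
On the remaining interval $0\le y\le y_fx_0^{a/2}$, the function $\rho_i$ is continuous, and $u_i$ is bounded uniformly in $i$ by Proposition 3(a).

This proves the theorem. ∎
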